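\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Every singularity of differential equation is entire}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every germ of holomorphic vector field on $\C^{n}$ is analytically conjugate to an entire vector field of logarithmic order at most $n$. The same holds for foliations of any codimension and for functions. The exponent $n$ is optimal in every dimension. In the plane, a typical saddle-node has no representative of logarithmic order less than $2$.
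\end{abstract}

\maketitle

Let $X$ be a germ of holomorphic vector field at the origin of $\C^{n}$, $n\geq2$. We ask whether the singularity of the equation
\[
\dot{z}=X(z)
\]
occurs in an equation defined on the whole space. Two germs $X$ and $Y$ are \emph{conjugate} if $\psi^{*}Y=X$ for a germ of biholomorphism $\psi$, and \emph{orbitally equivalent} if this holds up to a non-vanishing holomorphic factor. When the eigenvalues lie in the Poincar\'e domain, the Poincar\'e-Dulac theorem provides a polynomial $Y$. Polynomials do not suffice in general.

\begin{thm*}[Genzmer and Teyssier \cite{GT}]
Some saddle-node singularities of $\C^{2}$ are orbitally equivalent to no polynomial vector field.
\end{thm*}

Other non-algebraizable germs have since been found among resonant saddles \cite{Te} and dicritical singularities \cite{CS}, and Ram\'irez \cite{Ra} has written down a degenerate one. In the positive direction, planar germs with a meromorphic first integral have algebraic representatives \cite{Ca,CS,GM}. Without such an assumption, the results known to us are global in one variable only. Levinson \cite{Le} made any function polynomial in one coordinate, and Loray \cite{Lo} proved preparation theorems of this kind for codimension one foliations and planar vector fields. The coefficients remain germs in the other variables.

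We prove that every germ can be made global in all the variables, with a growth close to that of a polynomial. Put $|z|=\max|z_{i}|$ and $M_{Y}(r)=\max_{|z|\leq r}|Y(z)|$. The \emph{logarithmic order} of an entire $Y$ is the infimum of the $\kappa>0$ such that $\log M_{Y}(r)\leq(\log r)^{\kappa}$ for large $r$. It is at most $1$ for a polynomial, and it is infinite for the exponential.

\begin{thm}\label{thm:main}
Every germ $X$ of holomorphic vector field at $0\in\C^{n}$ is conjugate to the germ at $0$ of an entire vector field $Y$ such that, for some $c>0$ and all large $r$,
\begin{equation}\label{eq:growth}
\log M_{Y}(r)\leq c\,(\log r\cdot\log\log r)^{n}.
\end{equation}
If $0$ is an isolated zero of $X$, then $Y$ can be chosen with no other zero in $\C^{n}$.
\end{thm}

Nothing is assumed about the linear part or the singular set. For instance, every Martinet-Ramis invariant \cite{MR} is that of an entire equation on $\C^{2}$ with a single singular point. The analogous statement for maps is false: by Yoccoz \cite{Yo}, some germs of diffeomorphism of $(\C,0)$ are conjugate to no entire function.

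\begin{thm}\label{thm:forms}
Every germ of singular holomorphic foliation of codimension $q$ at $0\in\C^{n}$, $1\leq q<n$, is defined in suitable local coordinates by an entire $q$-form satisfying \eqref{eq:growth}. Every germ of holomorphic function becomes, in suitable local coordinates, an entire function satisfying \eqref{eq:growth}.
\end{thm}

The exponent $n$ cannot be lowered, even for orbital equivalence. Consider two affine spaces of germs.
\begin{itemize}
\item For $n=2$, let $X_{0}=x^{2}\partial_{x}+y\partial_{y}$. The space $\mathcal{S}$ is obtained by adding to $X_{0}$ terms of degree $\geq2$ other than $x^{2}\partial_{x}$. Up to a linear change of coordinates and a constant factor, it contains every saddle-node of Milnor number $2$.
\item For $n\geq2$, in coordinates $(x,y_{1},\ldots,y_{n-1})$, let $X_{0}=y_{1}\left(x\partial_{x}+\sum y_{i}\partial_{y_{i}}\right)+x^{3}\partial_{y_{1}}$. The space $\mathcal{D}$ is obtained by adding to $X_{0}$ terms of degree $\geq4$.
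\end{itemize}
For $\X=\mathcal{S}$ or $\mathcal{D}$, let $\X_{r}$ consist of the elements that are holomorphic and bounded on $\{|z|<r\}$. It is an affine Banach space for the supremum norm.

\begin{thm}\label{thm:sharp}
Let $\X=\mathcal{S}$ or $\mathcal{D}$ and $r>0$. The elements of $\X_{r}$ that are orbitally equivalent to an entire vector field of logarithmic order less than $n$ form a meagre subset of $\X_{r}$.
\end{thm}

Having an isolated zero is an open and dense condition in $\X_{r}$. So in each dimension there are isolated singularities for which the least logarithmic order of a representative is exactly $n$. In particular the non-algebraizable saddle-nodes are residual in each $\mathcal{S}_{r}$. Baire genericity among equations was expected in \cite{GT}; see \cite{Te} for genericity in another sense. We do not know whether the factor $\log\log r$ in \eqref{eq:growth} can be removed.

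The proof of Theorem~\ref{thm:main} starts as Loray's does. Near a small circle the germ is conjugate to a rational model, and gluing the two extends it to $\C\times\text{(polydisc)}$. We then place a new polydisc in this domain by a quadratic automorphism, so that one of its faces lies far out in the glued part. The gluing can be repeated along that face, in the next variable, and the gluing map is now much closer to the identity. Each step doubles the degree of the model and multiplies the logarithm of the radius by almost $2^{1/(n-1)}$, which explains the exponent. Theorem~\ref{thm:sharp} replaces the dimension count of \cite{GT} by a count of $\eps$-entropy in the sense of Kolmogorov and Tikhomirov \cite{KT}.

Our automorphisms are the shift-like maps of the theory of non-autonomous basins of attraction \cite{Fo,BPV}. Iterated shears were used by Globevnik \cite{Gl} to control the shape of Fatou-Bieberbach domains, and basins of related maps appear in recent work on local characterizations of Oka manifolds \cite{An}. No result of these papers is needed below.

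\section{Extension in one variable}

We write $\B(r)=\{|z|<r\}$. A \emph{tensor} is a holomorphic or meromorphic tensor field of a fixed type, such as a function, a vector field or a form. Its size is the largest modulus of its coefficients. Tensors can be pulled back by local biholomorphisms.

We often use Cauchy's inequality as follows. If $|f-\id|\leq\eps\leq1/2$ on $z+\B(1)$, then $\|Df(z)-I\|\leq\eps$. Hence $\|Df(z)^{\pm1}\|\leq2$, and $f$ is injective on any convex set of such points $z$.

\subsection{Splitting a map close to the identity}

For $j=0,1,2$ define
\begin{align*}
P_{j} & =\{|z_{i}|<2i+4-j\text{ for }1\leq i\leq n\},\\
E_{j} & =\{|z_{1}|>1+j,\ |z_{i}|<2i+4-j\text{ for }2\leq i\leq n\},\qquad C_{j}=P_{j}\cap E_{j}.
\end{align*}
Thus $C_{j}$ is the product of the annulus $1+j<|z_{1}|<6-j$ and a polydisc. Each domain of index $j$ contains the $1$-neighbourhood of the corresponding domain of index $j+1$.

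The next lemma is a nonlinear Birkhoff factorization. It is an elementary variant of Forstneri\v{c}'s splitting lemma \cite[Theorem 4.1]{Fc}, with decay at infinity.

\begin{lem}\label{lem:split}
Let $\gamma:C_{0}\to\C^{n}$ be holomorphic with $|\gamma-\id|\leq\eps\leq1/20$. There are holomorphic maps $\alpha:P_{1}\to\C^{n}$ and $\beta:E_{1}\to\C^{n}$ such that
\[
\gamma\circ\alpha=\beta\ \text{ on }C_{1},\qquad|\alpha(z)-z|\leq3\eps,\qquad|\beta(z)-z|\leq\frac{11\eps}{|z_{1}|}.
\]
\end{lem}

\begin{proof}
Let $f$ be bounded and holomorphic on $C_{1}$. Its Laurent series in $z_{1}$ gives $f=\Pi_{+}f+\Pi_{-}f$, where $\Pi_{+}f$ is holomorphic on $P_{1}$, and $\Pi_{-}f$ is holomorphic on $E_{1}$ and vanishes at $z_{1}=\infty$. Cauchy's formula gives $|\Pi_{+}f|\leq\frac{5}{2}\|f\|$ for $|z_{1}|\leq3$, and $|\Pi_{-}f|\leq6\|f\|/|z_{1}|$ for $|z_{1}|\geq3$. Subtracting from $f$, we obtain $|\Pi_{+}f|\leq3\|f\|$ on $P_{1}$ and $|z_{1}\Pi_{-}f|\leq11\|f\|$ on $E_{1}$.

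Put $g=\gamma-\id$. It is $2\eps$-Lipschitz on $z+\B(1/2)$ for each $z\in C_{1}$. Therefore
\[
a\longmapsto-\Pi_{+}\big(g\circ(\id+a)\big)
\]
preserves the closed ball of radius $3\eps$ in the space of bounded holomorphic maps $P_{1}\to\C^{n}$, and is $6\eps$-Lipschitz there. Let $a$ be its fixed point, and take $\alpha=\id+a$ and $\beta=\id+\Pi_{-}(g\circ\alpha)$.
\end{proof}

\subsection{The extension step}

Set $\lambda=2n+4$ and
\[
\Omega=\{|z_{1}|>1,\ |z|<\lambda|z_{1}|\}\supset E_{0}.
\]
For $R\geq1$ consider the automorphism
\begin{align*}
H_{R}(z) & =\big(R(z_{n}+2\lambda z_{1}^{2}),\,z_{1},\ldots,z_{n-1}\big),\\
H_{R}^{-1}(w) & =\big(w_{2},\ldots,w_{n},\,w_{1}/R-2\lambda w_{2}^{2}\big).
\end{align*}
If $z\in\Omega$ and $w=H_{R}(z)$, then $|w_{1}|>\lambda R|z_{1}|>|z|$. From this and the choice of radii we get
\begin{equation}\label{eq:incl}
H_{R}(\Omega)\subset\Omega\cap\{|w_{1}|>\lambda R\},\qquad H_{R}(P_{0})\subset P_{2}\cup E_{2},\qquad H_{R}(C_{0})\subset E_{2}.
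\end{equation}

\begin{defn}
Let $T$ be a holomorphic tensor on $P_{0}$. A \emph{model of $T$ with error $\eps$} is a tensor $S$ with rational coefficients and no pole in $\Omega$, such that $T=\gamma^{*}S$ on $C_{0}$ for some local biholomorphism $\gamma:C_{0}\to\C^{n}$ with $|\gamma-\id|\leq\eps$. It is a \emph{Laurent model} if its coefficients lie in $\C[z_{1}^{\pm1},z_{2},\ldots,z_{n}]$.
\end{defn}

\begin{prop}\label{prop:step}
Let $S$ be a model of $T$ with error $\eps\leq1/20$, let $\alpha$ be given by Lemma~\ref{lem:split}, and let $R\geq1$.
\begin{enumerate}
\item The tensor $\alpha^{*}T$ extends from $P_{2}$ to a holomorphic tensor $\widehat{T}$ on $P_{2}\cup E_{2}$.
\item The tensor $T'=H_{R}^{*}\widehat{T}$ is holomorphic on $P_{0}$, and $S'=H_{R}^{*}S$ is a model of $T'$ with error $320\eps/R$.
\item If $S$ has no zero in $\Omega$ and $T$ has at most one zero in $P_{0}$, the same is true of $S'$ and $T'$.
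\end{enumerate}
\end{prop}

\begin{proof}
The map $\alpha$ embeds $P_{2}$ in $P_{0}$, and $\beta:E_{2}\to\Omega$ is a local biholomorphism. On $C_{2}$ we have $\alpha^{*}T=(\gamma\circ\alpha)^{*}S=\beta^{*}S$. Setting $\widehat{T}=\beta^{*}S$ on $E_{2}$ proves (1).

By \eqref{eq:incl}, $T'$ is holomorphic on $P_{0}$, $S'$ has no pole in $\Omega$, and on $C_{0}$
\[
T'=(\beta\circ H_{R})^{*}S=(\gamma')^{*}S',\qquad\gamma'=H_{R}^{-1}\circ\beta\circ H_{R}.
\]
Let $z\in C_{0}$ and $w=H_{R}(z)$. Then $|w_{2}|<6$ and $|\beta(w)-w|\leq11\eps/(\lambda R)$. On the convex set $\{|w_{2}|<7\}$ the map $H_{R}^{-1}$ is $29\lambda$-Lipschitz. So $|\gamma'(z)-z|\leq320\eps/R$, which is (2).

Under the assumptions of (3), $\widehat{T}$ has no zero in $E_{2}$ and at most one in $P_{2}$. The claim follows because $H_{R}$ is injective and maps $\Omega$ into itself.
\end{proof}

\section{Extension to the whole space}

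This section proves the following criterion.

\begin{thm}\label{thm:criterion}
Let $T$ be a holomorphic tensor on $P_{0}$ having Laurent models with arbitrarily small error. There is a germ of biholomorphism $\Psi$ of $(\C^{n},0)$ such that $\Psi^{*}T$ extends to an entire tensor satisfying \eqref{eq:growth}. If the models have no zero in $\Omega$ and $T$ has at most one zero in $P_{0}$, this entire tensor has at most one zero.
\end{thm}

\subsection{Choice of the scales}

Let $t=2^{1/(n-1)}$ and $\delta=1/(2n)$. For $k\geq1$ define
\[
\log\rho_{k}=\frac{t^{k}}{k^{\delta}},\qquad\log r_{k}=\frac{t^{k}}{k^{1+2\delta}},
\]
\[
R_{k}=\frac{\rho_{k+n+1}}{\rho_{k+1}},\qquad\eps_{k}=\frac{320^{k}}{\rho_{k+1}\cdots\rho_{k+n}},\qquad\eta_{k}=2\lambda\,\frac{\rho_{k+n+1}}{\rho_{k+2}^{2}}.
\]
Then $\eps_{k+1}=320\eps_{k}/R_{k}$. Since $2t^{k+2}=t^{k+n+1}$, we have
\[
\log\frac{2\lambda}{\eta_{k}}=t^{k+n+1}\left(\frac{1}{(k+2)^{\delta}}-\frac{1}{(k+n+1)^{\delta}}\right)\sim\delta(n-1)t^{n+1}\frac{t^{k}}{k^{1+\delta}},
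\]
and both $\log r_{k}$ and $k$ are negligible compared with this quantity. Since $n\geq2$, we also have $\rho_{k+n}\eps_{k}\leq320^{k}/\rho_{k+1}$. So we can fix $k_{0}\geq3$ such that, for $k\geq k_{0}$, the sequences $\rho_{k}$ and $r_{k}$ increase and
\begin{equation}\label{eq:scales}
10\leq r_{k}\leq\rho_{k},\qquad\eta_{k}r_{k}^{2}+3\rho_{k+n}\eps_{k}\leq2^{-k}.
\end{equation}
In particular $\eps_{k}\leq1/20$ and $R_{k}\geq1$. Note also that $\rho_{k+n}\leq\rho_{k}^{4}$, because $t^{n}\leq4$.

Fix a Laurent model $S$ of $T$ with error $\eps_{k_{0}}$. Start from $T_{k_{0}}=T$ and $S_{k_{0}}=S$, and apply Proposition~\ref{prop:step} repeatedly with $H_{k}:=H_{R_{k}}$. This gives maps $\alpha_{k}$ and tensors
\[
T_{k+1}=H_{k}^{*}\widehat{T}_{k},\qquad S_{k+1}=H_{k}^{*}S_{k},
\]
where $S_{k}$ is a model of $T_{k}$ with error $\eps_{k}$.

\subsection{Convergence}

Let $\sigma(z)=(z_{n},z_{1},\ldots,z_{n-1})$ and
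\[
D_{k}=\mathrm{diag}(\rho_{k+1},\ldots,\rho_{k+n}),\qquad L_{k}=D_{k}^{-1}\sigma^{-k},\qquad\widetilde{T}_{k}=L_{k}^{*}T_{k}.
\]
The tensor $\widetilde{T}_{k}$ is holomorphic on $\B(6\rho_{k})$. Substitution gives
\[
D_{k}H_{k}D_{k+1}^{-1}(z)=\sigma(z)+(\eta_{k}z_{1}^{2},0,\ldots,0).
\]
Hence $h_{k}=L_{k}^{-1}H_{k}L_{k+1}$ satisfies $|h_{k}(z)-z|\leq\eta_{k}|z|^{2}$. In particular $L_{k}h_{k}$ maps $\B(r_{k})$ into $\B(2)\subset P_{2}$, where $\widehat{T}_{k}=\alpha_{k}^{*}T_{k}$. Put $\psi_{k}=(L_{k}^{-1}\alpha_{k}L_{k})\circ h_{k}$. By \eqref{eq:scales},
\begin{equation}\label{eq:psi}
\widetilde{T}_{k+1}=\psi_{k}^{*}\widetilde{T}_{k}\quad\text{and}\quad|\psi_{k}-\id|\leq2^{-k}\qquad\text{on }\B(r_{k}).
\end{equation}

Let $z\in\B(r_{k}-2)$. For $k\leq j\leq l$ the point $\psi_{j}\circ\cdots\circ\psi_{l}(z)$ is within $2^{1-k}\leq1/4$ of $z$. It thus lies in $\B(r_{k}-1)$, where each $\psi_{i}$ with $i\geq k$ is $(1+2^{-i})$-Lipschitz. Consequently
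\[
\Psi_{k}=\lim_{l\to\infty}\psi_{k}\circ\cdots\circ\psi_{l}
\]
exists uniformly on $\B(r_{k}-2)$, with $|\Psi_{k}-\id|\leq1/4$ and $\Psi_{k}=\psi_{k}\circ\Psi_{k+1}$. On $\B(r_{k}-3)$ the map $\Psi_{k}$ is injective and $\|D\Psi_{k}(z)^{\pm1}\|\leq2$. By the contraction principle, $\Psi_{k}(\B(2))$ contains the closure of $\B(1)$.

By \eqref{eq:psi} the formulas
\[
T_{\infty}=\Psi_{k}^{*}\widetilde{T}_{k}\quad\text{on }\B(r_{k}-3)
\]
are compatible, so they define an entire tensor. Its germ at $p=\Psi_{k_{0}}^{-1}(0)$ is the pull-back by $L_{k_{0}}\Psi_{k_{0}}$ of the germ of $T$ at $0$. A translation brings $p$ to the origin and does not affect \eqref{eq:growth}. The assertion about zeros follows from Proposition~\ref{prop:step}(3) and the injectivity of the $\Psi_{k}$.

\subsection{Growth: end of the proof of Theorem \ref{thm:criterion}}

Here $c$ denotes positive constants independent of $k$. Fix $k>k_{0}$ and put $\Lambda=5\lambda\rho_{k}^{4}$. For $k_{0}\leq j<k$ we have $R_{j}\leq\rho_{k}^{4}$. So, for $x\geq1$ and $|z|\leq x$,
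\[
|H_{j}(z)|\leq\Lambda x^{2},\qquad\|DH_{j}(z)^{\pm1}\|\leq\Lambda x.
\]
The sequence $x_{0}=\Lambda$, $x_{i+1}=\Lambda x_{i}^{2}$ satisfies $\Lambda x_{i}=\Lambda^{2^{i+1}}$. Therefore $F=H_{k_{0}}\circ\cdots\circ H_{k-1}$ obeys
\[
|F(z)|\leq\Lambda^{2^{k+1}},\qquad\|DF(z)^{\pm1}\|\leq\Lambda^{2^{k+1}}\qquad(z\in C_{0}).
\]
Now $S_{k}=F^{*}S$, $F(C_{0})\subset\Omega$, and $|S(w)|\leq c|w|^{c}$ on $\Omega$. Hence $|S_{k}|\leq\rho_{k}^{c2^{k}}$ on $C_{0}$. Since $S_{k}$ is a model of $T_{k}$, a bound of the same form holds for $T_{k}$ on $C_{1}$. It then holds on $P_{1}$ by the maximum principle in $z_{1}$. As $\|L_{k}^{\pm1}\|\leq\rho_{k}^{4}$, we obtain
\[
\log M_{\widetilde{T}_{k}}(\rho_{k})\leq c\,2^{k}\log\rho_{k}.
\]
On the other hand $M_{\widetilde{T}_{k}}(1)\leq cM_{T_{\infty}}(2)$. Hadamard's three circles theorem, applied on each line through the origin, gives
\[
\log M_{\widetilde{T}_{k}}(r)\leq c+c\,2^{k}\log r\qquad(1\leq r\leq\rho_{k}).
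\]

Given a large $r$, choose $k$ with $r_{k-1}\leq r+4<r_{k}$. Then $M_{T_{\infty}}(r)\leq cM_{\widetilde{T}_{k}}(r+1)$, so
\[
\log M_{T_{\infty}}(r)\leq c\,(t^{k})^{n-1}\log r.
\]
The inequality $r_{k-1}\leq r+4$ gives first $k\leq c\log\log r$, and then $t^{k}\leq c\log r\,(\log\log r)^{1+1/n}$. Since $(n-1)(1+1/n)<n$, this proves \eqref{eq:growth}.\qed

\section{Existence of models and proof of the main theorem}

It remains to find coordinates in which Theorem~\ref{thm:criterion} applies. Write $z=(z_{1},z')$ and
\[
A=\{1\leq|z_{1}|\leq6,\ z'=0\}.
\]
Suppose that $T$ is holomorphic near the disc $\{|z_{1}|\leq6,\ z'=0\}$. It is enough to find tensors $S_{j}$ with coefficients in $\C[z_{1}^{\pm1},z']$ and maps $\gamma_{j}$ such that
\begin{equation}\label{eq:approx}
\gamma_{j}\to\id\text{ uniformly}\quad\text{and}\quad T=\gamma_{j}^{*}S_{j}\quad\text{on a fixed neighbourhood of }A.
\end{equation}
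Indeed, after a dilation of $z'$, this neighbourhood contains $\overline{C_{0}}$ and $\overline{P_{0}}$ lies in any prescribed neighbourhood of the disc. We shall use that a function holomorphic near $A$ is a uniform limit, near $A$, of partial sums of its Laurent series.

\subsection{Vector fields (Theorem \ref{thm:main})}

We may assume $X\not\equiv0$. Consider the curves $\Gamma(s)=sv+s^{2}w$, $|s|\leq1$, where $v\neq0$ and $w$ are small vectors. The linear map $(v,w)\mapsto(\Gamma(1),\Gamma'(1))$ is invertible, so for generic $(v,w)$ we have $X(\Gamma(s))\wedge\Gamma'(s)\not\equiv0$. Choose local coordinates in which the germ of this curve is the $z_{1}$-axis. After a permutation of $z_{2},\ldots,z_{n}$, the component $X_{n}$ is not identically zero on the axis. After a dilation, $X$ is holomorphic on $\B(7)$ and $X_{n}$ has no zero on $A$. If the origin is an isolated zero, we also arrange that it is the only zero in $\B(7)$.

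Take Laurent polynomials $f_{j}\to X_{n}$ and $g_{j}\to(X_{1}-1)/X_{n}$ near $A$. Let $S_{j}$ be the vector field with first component $1+f_{j}g_{j}$, with last component $f_{j}$, and whose other components are the Taylor polynomials of degree $j$ of those of $X$. Then $S_{j}\to X$ near $A$, and $S_{j}$ has no zero in $\{z_{1}\neq0\}$.

The maps
\[
\Phi(z)=\exp(z_{n}X)(z_{1},\ldots,z_{n-1},0),\qquad\Phi_{j}(z)=\exp(z_{n}S_{j})(z_{1},\ldots,z_{n-1},0)
\]
are defined on a common neighbourhood of $A$, where $\Phi_{j}\to\Phi$. The map $\Phi$ fixes each point of $A$ and has Jacobian $X_{n}\neq0$ there, so it is a biholomorphism between neighbourhoods of $A$. For large $j$ we have $\Phi^{*}X=\partial_{z_{n}}=\Phi_{j}^{*}S_{j}$. Thus $\gamma_{j}=\Phi_{j}\circ\Phi^{-1}$ satisfies \eqref{eq:approx}, and Theorem~\ref{thm:criterion} gives both assertions of Theorem~\ref{thm:main}.\qed

\subsection{Foliations and functions (Theorem \ref{thm:forms})}

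Suppose first that $T=g^{*}S^{0}$ near $A$, where $S^{0}$ is a polynomial form or function and $g$ is a local biholomorphism from a neighbourhood of $A$ to $\C^{n}$. Let $g_{j}\to g$ be Laurent polynomial maps. By the inverse function theorem and compactness, for large $j$ the equation $g_{j}(w)=g(z)$ has exactly one solution $w=\gamma_{j}(z)$ within a small fixed distance of $z$. Moreover $\gamma_{j}\to\id$ on a fixed neighbourhood of $A$. So \eqref{eq:approx} holds with $S_{j}=g_{j}^{*}S^{0}$. Up to a dilation, it therefore suffices to construct $g$ near a punctured disc $\{0<|z_{1}|<s,\ z'=0\}$.

For a non-constant function $f$, choose the axis so that $f$ is not constant on it. Then $g=(f,z')$ and $S^{0}=z_{1}$ will do.

A germ of foliation of codimension $q$ is defined by a holomorphic $q$-form $\omega\not\equiv0$ which can be written $a\,\dd u_{1}\wedge\cdots\wedge\dd u_{q}$ near each point where it does not vanish. Since $q<n$, some $\dd z_{i}\wedge\omega$ is non-zero. Multiplying $\omega$ by $1+z_{i}$ if necessary, we assume $\dd\omega\not\equiv0$. As above, we choose coordinates such that neither $\dd\omega$ nor the contraction of $\omega$ with $\partial_{z_{1}}$ vanishes at all points of the $z_{1}$-axis. After a permutation of $z_{2},\ldots,z_{n}$, the coefficient of $\dd z_{1}\wedge\cdots\wedge\dd z_{q}$ in $\omega$ has no zero on a small punctured disc $\Delta^{*}$ of this axis. Shrinking $\Delta^{*}$, we also find a set $I$ of $n-q-1$ indices such that the $n$-form $\dd\omega\wedge\dd z_{I}$ has no zero on $\Delta^{*}$.

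Along $\Delta^{*}$ the plane $\{z_{q+1}=\cdots=z_{n}=0\}$ is transverse to the leaves. The restrictions of $z_{1},\ldots,z_{q}$ to this plane extend to first integrals $u_{1},\ldots,u_{q}$ near each point of $\Delta^{*}$. These extensions are unique as germs, hence single-valued near $\Delta^{*}$. Write $\omega=a\,\dd u_{1}\wedge\cdots\wedge\dd u_{q}$ and put $g=(u_{1},\ldots,u_{q},a,z_{I})$. The Jacobian of $g$ is, up to sign, the coefficient of $\dd\omega\wedge\dd z_{I}$. So $g$ is a local biholomorphism near $\Delta^{*}$, and
\[
\omega=g^{*}(z_{q+1}\,\dd z_{1}\wedge\cdots\wedge\dd z_{q}).
\]
Theorem~\ref{thm:criterion} applies. The entire form it produces is decomposable and integrable everywhere, by analytic continuation.\qed

\section{Entropy of the invariants and optimality of the exponent}

In this section $\X$ is $\mathcal{S}$ or $\mathcal{D}$, and $X_{0}$ is its base point. We need only the following properties of the classical invariants. They are checked in Sections~\ref{sub:sn} and~\ref{sub:dic}.

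\begin{prop}\label{prop:inv}
To each $r>0$ and each open ball $U\subset\X_{r}$ centred at $X_{0}$ one can attach $s>0$ and a bounded holomorphic function $\mu$ on $U\times\{u\in\C^{n-1}:|u|<s\}$, with the following properties.
\begin{enumerate}
\item Let $\mu,\mu'$ be attached to $U\subset\X_{r}$ and $U'\subset\X_{r'}$. If $X\in U$ and $Y\in U'$ are orbitally equivalent by a map tangent to the identity, then $\mu(X,u)=\mu'(Y,\ell u)$ near $u=0$ for some $\ell\in\C^{*}$.
\item There is $c>0$ such that, for every large $N$, one can find $m\geq N^{n-1}/c$ monomial vector fields $e_{1},\ldots,e_{m}$ of degree at most $N$, parallel to $\X$, with
\[
\frac{\dd}{\dd\eps}\Big|_{\eps=0}\mu(X_{0}+\eps e_{i},u)=a_{i}u^{J_{i}},\qquad|a_{i}|\geq e^{-cN},
\]
where the multi-indices $J_{i}$ are distinct and have total degree at most $3N$.
\end{enumerate}
\end{prop}

\subsection{Proof of Theorem \ref{thm:sharp}}

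\emph{Reduction.} Let $X\in\X_{r}$ and suppose that $\psi^{*}Y=fX$, where $f$ is a unit and $Y$ is entire of logarithmic order less than $n$. We may assume $\psi(0)=0$. Let $p$ and $V$ be Taylor polynomials of high order of $\psi$ and of $1/(f\det D\psi)$. The vector field
\[
V\cdot\det(Dp)\cdot p^{*}Y=V\cdot\mathrm{adj}(Dp)\,(Y\circ p)
\]
is entire, has logarithmic order less than $n$, and has the same $3$-jet as $X$. It is orbitally equivalent to $X$ by $p^{-1}\circ\psi$. So we may assume that $Y\in\X$ and that $\psi$ is tangent to the identity.

Fix a ball $U\subset\X_{r}$ centred at $X_{0}$ of integer radius, a rational $\kappa\in(1,n)$ and an integer $Q\geq1$. Let $\mathcal{E}$ be the set of entire $Y\in\X$ such that
\[
\log M_{Y}(e^{\nu})\leq Q\nu^{\kappa}\qquad\text{for all }\nu\geq1.
\]
It lies in a ball of $\X_{1}$ centred at $X_{0}$. Let $\mu'$ be attached to the ball of twice that radius, and let $\mu$ be attached to $U$. Let $Z$ be the closure in $U$ of the set of $X$ such that $\mu(X,u)=\mu'(Y,\ell u)$ near $u=0$ for some $Y\in\mathcal{E}$ and $|\ell|\leq Q$. By Proposition~\ref{prop:inv}(1), the countably many sets $Z$ cover the set in the theorem. We show that each $Z$ has empty interior.

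\smallskip
\emph{Covering numbers.} On $\B(1)$, the homogeneous part of degree $j$ of $Y\in\mathcal{E}$ is bounded by $e^{Q\nu^{\kappa}-j\nu}$. Given a large $L$, take $\nu=L^{1/\kappa}$ and $d=(Q+1)L^{1-1/\kappa}$. The parts of degree greater than $d$ add up to at most $2e^{-L}$. The $O(d^{n})$ remaining coefficients are bounded by $e^{Q}$, and each can be specified to within $e^{-L}d^{-n}$ by one of $e^{O(L)}$ values. Hence $\mathcal{E}$ is a union of $\exp O(L^{b})$ sets of diameter $O(e^{-L})$ in $\X_{1}$, where
\[
b=1+n(1-1/\kappa)<n.
\]
From now on, functions of $u$ are measured in the supremum norm on a small fixed polydisc. By Cauchy's inequality, $\mu'(Y,\ell\,\cdot)$ is a Lipschitz function of $Y\in\mathcal{E}$ and $|\ell|\leq Q$. So
\begin{equation}\label{eq:cover}
\{\mu(X,\cdot):X\in Z\}\text{ is covered by }\exp O(L^{b})\text{ balls of radius }e^{-L}.
\end{equation}

\smallskip
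\emph{Jacobians.} For large $N$ take $e_{i}$ and $J_{i}$ from Proposition~\ref{prop:inv}(2). Let $\Delta_{N}(X)$ be the determinant of the $m\times m$ matrix whose $(i,l)$ entry is the coefficient of $u^{J_{i}}$ in $\dd_{X}\mu\cdot e_{l}$. It is holomorphic on $U$. The number $m$ grows at most polynomially in $N$. After enlarging $c$, the map $\xi\in\C^{m}\mapsto\sum\xi_{l}e_{l}$ and the extraction of the coefficients of the $u^{J_{i}}$ both have norm at most $e^{cN}$. Hence the plurisubharmonic functions
\[
\varphi_{N}=\frac{1}{Nm}\log|\Delta_{N}|
\]
are locally bounded above on $U$, uniformly in $N$. At $X_{0}$ the matrix is diagonal, and $\varphi_{N}(X_{0})\geq-c$.

Let $X$ be an interior point of $Z$. For $\|v\|\leq1$ and large $L$ we have $X+e^{-L}v\in Z$ and
\[
\dd_{X}\mu\cdot v=e^{L}\big(\mu(X+e^{-L}v,\cdot)-\mu(X,\cdot)\big)+O(e^{-L}).
\]
Apply \eqref{eq:cover} with $2L$ in place of $L$. The image of the unit ball by $\dd_{X}\mu$ is then covered by $\exp O(L^{b})$ balls of radius $O(e^{-L})$. Our matrix thus maps the polydisc of radius $e^{-cN}$ in $\C^{m}$ into a union of $\exp O(L^{b})$ polydiscs of radius $O(e^{cN-L})$. Comparing volumes gives
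\[
\log|\Delta_{N}(X)|\leq O(L^{b})+m\big(2cN-L+O(1)\big).
\]
Take $L=N\log N$. Since $Nm\geq N^{n}/c$ and $b<n$, we get $\varphi_{N}(X)\leq O(1)-\log N$. So $\varphi_{N}\to-\infty$ at every interior point of $Z$.

If $Z$ had an interior point, some complex disc centred at $X_{0}$, with compact closure in $U$, would meet the interior of $Z$. By Fatou's lemma, the mean of $\varphi_{N}$ over this disc would tend to $-\infty$. But this mean is at least $\varphi_{N}(X_{0})\geq-c$. This contradiction proves the theorem.\qed

\subsection{Proof of Proposition \ref{prop:inv} for saddle-nodes}\label{sub:sn}

We use the \'Ecalle-Voronin invariant of the holonomy. All estimates are uniform for $X\in U$.

The strong separatrix $x=\chi_{X}(y)=O(y^{2})$ is defined on a fixed disc and is holomorphic in $X$, by the method of majorants (see the last lemma of \cite{GT}). With $\xi=x-\chi_{X}(y)$, the foliation reads
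\[
\frac{\dd\xi}{\dd y}=g_{1}(y)\,\xi+\Big(\frac{1}{y}+g_{2}(y)\Big)\xi^{2}+\cdots,
\]
where $g_{1},g_{2}$ are holomorphic and bounded near $0$. Fix a small $y_{0}>0$. The holonomy along the circle $y=y_{0}e^{2\pi i\theta}$, $0\leq\theta\leq1$, is defined on a fixed disc and is holomorphic in $(X,\xi)$. It has the form $\xi+a\xi^{2}+\cdots$ with $a=2\pi i\exp\int_{y_{0}}^{0}g_{1}$. In the coordinate $w=-1/(a\xi)$ it becomes
\[
F(w)=w+1+O(1/w),\qquad F'(w)=1+O(1/w^{2}).
\]

Let $\Sigma=\{\mathrm{Im}\,w<-|\mathrm{Re}\,w|-W\}$ with $W$ large. For $w\in\Sigma$ and $k\in\mathbb{Z}$, induction gives $|F^{k}(w)-w-k|\leq|k|/10$ and $|F^{k}(w)|\geq(|w|+|k|)/4$. Recall that the attracting and repelling Fatou coordinates $\phi_{\pm}$ satisfy
\[
\phi_{\pm}\circ F=\phi_{\pm}+1,\qquad\phi_{\pm}'=\lim_{k\to\infty}(F^{\pm k})',
\]
and that analytic conjugacies preserve them up to additive constants \cite[\S21]{IY}. Normalize $\phi_{-}$ so that it fixes $-2iW$. The estimates above show that $\phi_{-}$ is holomorphic in $X$ and that $\phi_{-}'=1+O(1/W)$ on $\Sigma$. So $\phi_{-}$ is injective on $\Sigma$, and its image contains a fixed lower half-strip of width $4$. Define $\mu$ by
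\[
\mu\big(X,e^{-2\pi i\phi_{-}(w)}\big)=\log\frac{\phi_{+}'(w)}{\phi_{-}'(w)}=\sum_{k\in\mathbb{Z}}\log F'\big(F^{k}(w)\big).
\]
The series converges uniformly, and its sum is bounded and $F$-invariant. Hence $\mu$ is bounded and holomorphic for $u$ in a fixed punctured disc, and it extends across $u=0$. An orbital equivalence preserves the strong separatrix and conjugates the holonomies. This gives (1), where $\ell$ comes from the additive constant in $\phi_{-}$.

Now take $X=X_{0}+\eps xy^{j+1}\partial_{y}$ with $j\geq1$. Then $\chi_{X}=0$ and $w=-1/(2\pi ix)$. Along the circle, $\dd w/\dd\theta=(1+\eps xy^{j})^{-1}$, so
\[
F(w)=w+1+\eps\,\frac{y_{0}^{j}}{2\pi i}\int_{0}^{1}\frac{e^{2\pi ij\theta}}{w+\theta}\,\dd\theta+O(\eps^{2}).
\]
For $\eps=0$ we have $\phi_{-}=\id$ and $F'=1$. With $u=e^{-2\pi iw}$, the residue theorem in the upper half-plane gives
\[
\frac{\dd}{\dd\eps}\Big|_{\eps=0}\mu(X,u)=-\frac{y_{0}^{j}}{2\pi i}\int_{-\infty}^{\infty}\frac{e^{2\pi ij\theta}}{(w+\theta)^{2}}\,\dd\theta=-2\pi ij\,y_{0}^{j}\,u^{j}.
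\]
Taking $1\leq j\leq N-2$ proves (2).\qed

\subsection{Proof of Proposition \ref{prop:inv} for dicritical singularities}\label{sub:dic}

We use the involution of the exceptional divisor, as \cite{CS} does for $n=2$. In the chart $y=xu$ of the blow-up of the origin, the vector field $X/x^{2}$ reads
\[
\dot{x}=u_{1}+O(x^{2}),\qquad\dot{u}=(1,0,\ldots,0)+O(x),
\]
uniformly for $X\in U$. The trajectory starting at $(0,u)$ satisfies $x(\tau)=\tau\big(u_{1}+\tau/2+O(\tau^{2})\big)$. For small $u$, the implicit function theorem gives a unique small zero of the second factor. At that time the trajectory meets the divisor $\{x=0\}$ at a point $(0,\tilde{u})$. Put
\[
\mu(X,u)=\tilde{u}_{1}^{2}-u_{1}^{2}.
\]
This function is bounded and holomorphic for $X\in U$ and $u$ in a fixed polydisc. An orbital equivalence tangent to the identity lifts to the blow-up and fixes each point of the divisor. It therefore preserves the germ $u\mapsto\tilde{u}$, which gives (1) with $\ell=1$.

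Now take $X=X_{0}+\eps y^{J}\partial_{y_{1}}$, where $J=(j_{1},\ldots,j_{n-1})$ has total degree $d\geq4$. The system becomes
\[
\dot{x}=u_{1},\qquad\dot{u}_{1}=1+\eps x^{d-3}u^{J},\qquad\dot{u}_{i}=0\quad(i\geq2).
\]
The number $\mu$ is the increment of $u_{1}^{2}-2x$ along the trajectory, and the time derivative of this function is $2\eps x^{d-3}u_{1}u^{J}$. For $\eps=0$ the trajectory is
\[
\theta\longmapsto\big(u_{1}^{2}(\theta^{2}-1)/2,\ \theta u_{1},u_{2},\ldots,u_{n-1}\big),
\]
where $\theta$ runs from $1$ to $-1$ and $\dd\tau=u_{1}\dd\theta$. Hence
\[
\frac{\dd}{\dd\eps}\Big|_{\eps=0}\mu(X,u)=-2\,u_{1}^{2d-4}u^{J}\int_{-1}^{1}\theta^{j_{1}+1}\Big(\frac{\theta^{2}-1}{2}\Big)^{d-3}\dd\theta.
\]
If $j_{1}$ is odd, the integrand has constant sign. Restricting it to $[1/3,2/3]$ shows that the integral has modulus at least $e^{-cd}$. The monomial $u_{1}^{2d-4}u^{J}$ has degree $3d-4$, so it determines $d$ and then $J$. For large $N$ there are at least $N^{n-1}/c$ multi-indices with $j_{1}$ odd and $4\leq d\leq N$. This proves (2).\qed

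\end{document}
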